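\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Rc}{R_{\mathrm c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The conjugate radius and dispersive estimates]{The conjugate radius and dispersive estimates for Schr\"odinger equations on product cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger propagator on the cone over a closed Riemannian manifold $(Y,h)$ of dimension $n-1\geq 2$, with smooth scaling-critical potentials and a nonnegative angular operator. When $n=3$ or $h$ is real analytic, we prove that the dispersive estimate holds if and only if the conjugate radius of $Y$ is at least $\pi$. For smooth metrics and $n\geq4$, this condition is still necessary, but it is not sufficient. It yields the estimate with a loss $o(\log x)$ for $n=4$ and $x^{o(1)}$ for $n\geq5$, where $x=r_1r_2/2t$. Examples of nonpositively curved cones show that neither loss can be reduced.
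\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $n\geq3$, let $(Y,h)$ be a closed connected smooth Riemannian manifold of dimension $n-1$, and let $X=(0,\infty)\times Y$ carry the metric $dr^2+r^2h$. Given a smooth real one-form $A$ and a smooth real function $V$ on $Y$, we put
\begin{align*}
L=(-i\nabla+A)^*(-i\nabla+A)+V,\qquad H=-\pa_r^2-\frac{n-1}{r}\pa_r+\frac{L}{r^2},\qquad d=\frac{n-2}{2}.
\end{align*}
We assume throughout that $L+d^2$ is strictly positive, write $\nu_0^2$ ($\nu_0>0$) for its lowest eigenvalue, and take the Friedrichs extension of $H$. Our question is for which cones the dispersive estimate
\begin{align}\label{eq:disp}
\|e^{-itH}\|_{L^1(X)\to L^\infty(X)}\leq C|t|^{-\frac n2}\qquad(t\neq0)
\end{align}
is true. By taking adjoints, we may assume $t>0$. By scaling, the quantity
\begin{align*}
\sM(x):=\sup_{y,z\in Y}(2t)^{\frac n2}|e^{-itH}(r_1,y,r_2,z)|,\qquad x=\frac{r_1r_2}{2t},
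\end{align*}
depends on $x$ only, and \eqref{eq:disp} says that $\sM$ is bounded. The relevant invariant of $Y$ is its conjugate radius $\Rc$, the infimum of the lengths of the geodesic segments whose end points are conjugate. The infimum is attained when it is finite.

This paper has three aims:
\begin{itemize}
\item To show that $\Rc\geq\pi$ is necessary for \eqref{eq:disp} on every cone.
\item To show that, together with $\nu_0\geq d$, it is sufficient when $n=3$ or $h$ is real analytic, with no condition on how geodesics focus at length $\pi$.
\item To determine the largest loss that can occur for smooth metrics with $\Rc\geq\pi$, in each dimension.
\end{itemize}

We first describe what is known. Ford \cite{F} proved \eqref{eq:disp} on flat two-dimensional cones. Fanelli-Felli-Fontelos-Primo \cite{FFFP} proved it for $Y=\sph^2$, $A=0$ and constant $V\geq0$. Jia-Zhang \cite{JZ1} treated all $Y$ with $\Rc>\pi$ (for $A=0$), and expected \eqref{eq:disp} to fail generically when $\Rc<\pi$. Taira \cite{T} studied the spheres $Y=\rho\sph^{n-1}$, for which $\Rc=\rho\pi$, with $A=0$ and constant $V$. For $V\geq 0$ he proved \eqref{eq:disp} when $\rho\geq1$, and disproved it when $\rho<1$ and $\rho^{-1}\notin2\mathbb N$.

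The closest work is the recent paper \cite{JZ2} of Jia-Zhang. For $A=0$ and $\nu_0\geq d$, they obtain $\sM(x)\lesssim x^{k/2}$ for large $x$, where $k$ is the largest multiplicity of a conjugate pair at length at most $\pi$. They also show that the pairs at length exactly $\pi$ can be ignored under an admissibility condition, which asks roughly that the focusing at that length be uniform in all directions. This settles the unit sphere with any smooth $V$ such that $\nu_0\geq d$, and they indicate an extension to magnetic potentials on $\re^n$. For a general $Y$ with $\Rc=\pi$, however, their bound loses a power of $x$, which can be as large as $x^d$.

We call a geodesic segment of length $\pi$ \emph{totally focusing} if its end points are conjugate with the largest possible multiplicity $n-2$.

\begin{thm}\label{thm:upper}
Suppose $\Rc\geq\pi$.

\noindent$(i)$ Assume that $n=3$, or that $h$ is real analytic near every totally focusing segment (for instance, that there is no such segment). Then
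\begin{align*}
|e^{-itH}(r_1,y,r_2,z)|\leq Ct^{-\frac n2}\left(1+\frac{2t}{r_1r_2}\right)^{d-\nu_0}
\end{align*}
for all $t,r_1,r_2>0$ and $y,z\in Y$.

\noindent$(ii)$ For every smooth $h$, we have, as $x\to\infty$,
\begin{align*}
\sM(x)=\begin{cases}o(\log x)&\text{if $n=4$},\\ O(x^\e)\ \text{for every $\e>0$}&\text{if $n\geq5$}.\end{cases}
\end{align*}
\end{thm}

Both bounds in $(ii)$ are best possible, by the following theorem.

\begin{thm}\label{thm:example}
Let $n\geq4$ and let $\varpi:[1,\infty)\to[1,\infty)$ be nondecreasing. Assume that $\varpi(x)=o(\log x)$ if $n=4$, and that $\varpi(x)=O(x^\e)$ for every $\e>0$ if $n\geq5$. Then $Y=\sph^{n-2}\times\sph^1$ has a smooth metric of sectional curvature at most $1$, and hence with $\Rc\geq\pi$, such that for every choice of $A$ and $V$,
\begin{align*}
\limsup_{x\to\infty}\frac{\sM(x)}{\varpi(x)}=\infty.
\end{align*}
\end{thm}

Below the threshold, a power is always lost. We write $\sM^*(x)=\sup_{x/2\leq x'\leq2x}\sM(x')$.

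\begin{thm}\label{thm:lower}
Suppose $\Rc<\pi$, and let $k\geq1$ be the multiplicity of a conjugate pair at length $\Rc$. Then
\begin{align*}
x^{\frac k4}\lesssim\sM^*(x)\lesssim x^d\qquad(x\gg1).
\end{align*}
If $Y=\rho\sph^{n-1}$ with any $0<\rho<1$, then $\sM^*(x)\sim x^d$.
\end{thm}

\begin{rem}
The new part of Theorem \ref{thm:lower} is the lower bound. The upper bound is in \cite{JZ2} for $A=0$ and $\nu_0\geq d$. The statement on spheres includes the radii $\rho^{-1}\in2\mathbb N$ excluded in \cite{T}. We do not determine the exact exponent for a general $Y$ with $\Rc<\pi$.
\end{rem}

The condition $\nu_0\geq d$ means $L\geq0$. The three theorems give the following answer to our question.

\begin{cor}\label{cor:main}
$(i)$ If $n=3$ or $h$ is real analytic, then \eqref{eq:disp} holds if and only if $\Rc\geq\pi$ and $L\geq0$.

\noindent$(ii)$ Let $h$ be smooth and $0<\e<\frac14$. Then $\sM(x)\lesssim(1+x)^\e$ for all $x>0$ if and only if $\Rc\geq\pi$ and $L\geq0$.

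\noindent$(iii)$ For each $n\geq4$, there is a smooth cone of nonpositive sectional curvature on which \eqref{eq:disp} fails with $A=V=0$.
\end{cor}

The proof of Theorem \ref{thm:upper} reduces the kernel to an oscillatory integral in $n-2$ variables. Its amplitude vanishes where the phase degenerates, a damping effect that is also used in \cite{JZ2}. We observe that $\Rc\geq\pi$ by itself makes the phase convex in suitable coordinates. This allows us to integrate by parts along rays from the extremum, as Bruna-Nagel-Wainger \cite{BNW} did for convex phases of finite type. Bounds of this kind are known to break down for flat convex phases \cite{BMVW}, and Theorem \ref{thm:example} realizes such a breakdown by a metric.

\subsection{Expression of the integral kernel}

Let $Q=\sqrt{L+d^2}$, with eigenvalues $\nu_0\leq\nu_1\leq\cdots$ and orthonormal eigenfunctions $e_j$. Separation of variables and Weber's integral (see \cite[\S2]{JZ1} and \cite{FFFP}) give
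\begin{align*}
e^{-itH}(r_1,y,r_2,z)&=\frac{e^{i\frac{r_1^2+r_2^2}{4t}}}{i(2t)^{\frac n2}}\,x^{-d}K_x(y,z),\\
K_x(y,z)&:=\sum_{j=0}^\infty e^{-\frac\pi2i\nu_j}J_{\nu_j}(x)e_j(y)\overline{e_j(z)}.
\end{align*}
Thus $\sM(x)=x^{-d}\sup|K_x|$. We set $N=n-1=\dim Y$ and $m=n-2=2d$, and we shall use the local Weyl bound
\begin{align}\label{eq:weyl}
\sum_{\nu_j\leq\lambda}|e_j(y)|^2\lesssim(1+\lambda)^N.
\end{align}
Implicit constants may depend on $h,A,V$, but not on $x,y,z$. We fix two cutoffs with values in $[0,1]$. The first is a nondecreasing $\eta\in C^\infty(\re)$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The second is an even $\beta\in C_c^\infty((-1,1))$ that equals $1$ on $[-\frac12,\frac12]$.

\section{Behavior of the kernel for small $x$}

\begin{prop}\label{prop:small}
For each $R>0$, we have $\sM(x)\lesssim x^{\nu_0-d}$ for $0<x\leq R$. The reverse inequality holds for small $x$.
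\end{prop}

\begin{proof}
The argument is standard (see \cite{JZ1,T}). For $x\leq R$ and $\nu\geq\nu_0$, we have $|J_\nu(x)|\leq(x/R)^{\nu_0}(R/2)^\nu/\Gamma(\nu+1)$. Summing with \eqref{eq:weyl} gives the upper bound. The lower bound follows from $|J_{\nu_0}(x)|=|\langle K_xe_0,e_0\rangle|\leq\mathrm{vol}(Y)\sup|K_x|$.
\end{proof}

\section{Upper bounds for large $x$}

\subsection{Decomposition of the kernel}

Let $U(s)=e^{-isQ}$, and let $\chi\in C_c^\infty((-\frac\pi2,\frac{3\pi}2))$ equal $1$ near $[0,\pi]$. By Lemma \ref{lem:bessel} and \eqref{eq:weyl},
\begin{align}\label{eq:halfwave}
K_x=\widetilde K_x+O(x^{-\infty}),\qquad\widetilde K_x:=\frac1{2\pi}\int\chi(s)e^{-ix\cos s}U(s)\,ds,
\end{align}
uniformly on $Y\times Y$ as $x\to\infty$. The kernel $\widetilde K_x$ is defined for all real $x$. It is $O((1+|x|)^N)$, because the $s$-integral decays rapidly in $\nu_j$ when $\nu_j\geq2(1+|x|)$.

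Let $\mathcal G^s$ be the Hamilton flow of $|\xi|_h$. A \emph{base point} is a point $(s_0,z_0,\eta_0)$ of $[0,\pi]\times S^*Y$, and we then write $(y_0,\xi_0)=\mathcal G^{s_0}(z_0,\eta_0)$. For $(s,z)$ near $(s_0,z_0)$, let $\Lambda_{s,z}$ be the part of the conic Lagrangian $\mathcal G^s(T_z^*Y\setminus0)$ that comes from covectors with direction near $\eta_0$. We say that coordinates $y=(y',y_N)$ centered at $y_0$ are \emph{adapted} if $\xi_0=dy_N$ and the dual variable $\xi$ is a coordinate system on $\Lambda_{s_0,z_0}$ near $(y_0,\xi_0)$. Such coordinates always exist \cite[Theorem 21.2.16]{H}.

In adapted coordinates, let $S(s,z,\xi)$ be the restriction of $y\cdot\xi$ to $\Lambda_{s,z}$. It is homogeneous of degree one in $\xi$, and
\begin{align}\label{eq:S}
\Lambda_{s,z}=\{(\pa_\xi S,\xi)\},\qquad\pa_sS=|\xi|_{h(\pa_\xi S)}>0.
\end{align}
If $s_0>0$, the kernel of $\pa_\xi^2S(s_0,z_0,\xi_0)$ contains $\xi_0$ and has dimension $k+1$. Here $k\geq0$ is the multiplicity with which $y_0$ is conjugate to $z_0$.

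The group $U$ is a classical Fourier integral operator of order $-\frac14$ associated with $\mathcal G^s$, and its principal symbol vanishes nowhere (\cite[\S1]{DG}, \cite[Theorem 29.1.1]{H}). We use this through the following standard consequences; see \cite[Propositions 25.1.3 and 25.1.5]{H}.

\begin{prop}\label{prop:FIO}
$(i)$ For each base point, choose adapted coordinates and a conic neighborhood of $(s_0,y_0,z_0,\xi_0)$. If $\chi$ is supported close enough to $[0,\pi]$, then $\chi(s)U(s)(y,z)$ is a smooth function plus a finite sum of oscillatory integrals
\begin{align*}
\int_{\re^N}e^{i(y\cdot\xi-S(s,z,\xi))}a(s,y,z,\xi)\,d\xi.
\end{align*}
Each $a$ is a classical symbol of order $0$ supported in one of the chosen neighborhoods.

\noindent$(ii)$ Fix a base point and adapted coordinates, and let $\psi$ be a cutoff with small support that equals $1$ near $y_0$. For $s$ near $s_0$ and $|\xi|\geq1$ in a conic neighborhood of $\xi_0$, the Fourier transform of $y\mapsto\psi(y)U(s)(y,z_0)$ is $e^{-iS(s,z_0,\xi)}a(s,\xi)$. Here $a$ is a classical symbol of order $0$ whose principal part does not vanish at $(s_0,\xi_0)$.
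\end{prop}

Consequently, $K_x$ is, up to a bounded error, a finite sum of terms
\begin{align}\label{eq:I}
I(x)=\iint e^{i(y\cdot\xi-S(s,z,\xi)-x\cos s)}a(s,y,z,\xi)\,d\xi\,ds.
\end{align}

\subsection{Properties of the phase function}

The hypothesis on the conjugate radius enters through the next lemma.

\begin{lem}\label{lem:convex}
Let $0<s_0\leq R\leq\min(\Rc,\pi)$. There are adapted coordinates and $c>0$ such that
\begin{align*}
-\pa_\xi^2S(s,z,\xi)(w,w)\geq c(R-s)|w|^2\qquad\text{for all $w=(w',0)\in\re^N$},
\end{align*}
whenever $(s,z,\xi)$ is near $(s_0,z_0,\xi_0)$ and $s\leq R$. In particular, $\pa_\xi^2S\leq0$ there. If $h$ is analytic near $y_0$, the coordinates can be taken analytic.
\end{lem}

\begin{proof}
Consider a unit speed geodesic from $z$ close to the given one. At a time $s<R$ near $s_0$, let $(y,\xi)$ be its position and covector. Since this point is not conjugate to $z$, the length of the nearby geodesics from $z$ is a smooth function $\varrho$ near $y$. We have $d\varrho(y)=\xi$, and $\Lambda_{s,z}$ is locally the positive conormal bundle of $\{\varrho=s\}$.

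Let $-\kappa^2<0$ be a lower bound for the sectional curvature, and let $e$ be a parallel unit normal field along the geodesic. By the Riccati equation, $u=\nabla^2\varrho(e,e)$ satisfies $u'+u^2\leq\kappa^2$. As $u$ is finite on all of $(0,R)$, comparison with the solutions of $u'+u^2=\kappa^2$ gives, as in \cite{G},
\begin{align*}
-\kappa\coth\kappa(R-s)\leq\nabla^2\varrho|_{\ker\xi}\leq\kappa\coth\kappa s.
\end{align*}

Take any coordinates centered at $y_0$ with $dy_N=\xi_0$, and replace $y_N$ by $y_N+M|y'|^2$. The coordinate Hessian of $\varrho$ is $\nabla^2\varrho-\sum_j\xi_j\nabla^2y_j$, and at $(y_0,\xi_0)$ the replacement increases the sum by $2M|dy'|^2$. We fix $M$ large and then take a small neighborhood. The restriction $T$ of the coordinate Hessian to $\ker\xi$ then satisfies
\begin{align*}
-\frac{C}{R-s}\leq T\leq-1.
\end{align*}
A tangent vector $(\delta y,\delta\xi)$ to $\Lambda_{s,z}$ at $(y,\xi)$ obeys $\delta y\in\ker\xi$ and $\delta\xi|_{\ker\xi}=T\delta y$. Hence $|\delta y|\lesssim|\delta\xi|$. By continuity this persists at $s=R$, so the coordinates are adapted. Since $\delta y=(\pa_\xi^2S)\delta\xi$, we obtain
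\begin{align*}
-\pa_\xi^2S(\delta\xi,\delta\xi)=-T(\delta y,\delta y)\gtrsim(R-s)|T\delta y|^2=(R-s)\big|\delta\xi|_{\ker\xi}\big|^2.
\end{align*}
For $\delta\xi=(w',0)$, the last norm is comparable to $|w'|$. The case $s=R$ follows by continuity, and $\pa_\xi^2S\leq0$ follows from $(\pa_\xi^2S)\xi=0$.
\end{proof}

For any base point and adapted coordinates, write $\xi=\tau(\theta,1)$ with $\theta\in\re^m$, and put
\begin{align*}
\Psi(s,\theta)=y\cdot(\theta,1)-S(s,z,(\theta,1)).
\end{align*}
At the base point, $\Psi=0$ and $\pa_s\Psi=-1$. Therefore, in a neighborhood,
\begin{align*}
\Psi=(b-s)q,\qquad b=b(\theta,y,z),\quad q=q(s,\theta,y,z)>0,
\end{align*}
with $b$ and $q$ smooth. We define
\begin{align*}
v=\pi-b\quad\text{if $s_0>0$},\qquad v=b\quad\text{if $s_0=0$}.
\end{align*}
We let $\theta$ range over a small closed ball $\Omega$ centered at $0$, of diameter at most $1$, and $(y,z)$ over a small neighborhood of $(y_0,z_0)$. Then $-\frac\pi2<v\leq\pi-\delta$ for some $\delta>0$, so that $\sin b=\sin v\sim v$ where $v>0$. The parameters $(y,z)$ are suppressed from now on, and all bounds are uniform in them. For $\omega\in\sph^{m-1}$, we write $\pa_\omega=\omega\cdot\pa_\theta$.

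\begin{lem}\label{lem:phase}
Suppose $\Rc\geq\pi$. For each base point, the adapted coordinates and the neighborhood can be chosen so that the following holds.
\begin{itemize}
\item[(C)] The set $\{v>0\}\subset\Omega$ is convex. On this set,
\begin{align*}
\pa_\omega^2v\leq-D_\theta(\omega)+C|\pa_\omega v|\qquad(\omega\in\sph^{m-1}),
\end{align*}
where $D_\theta$ is a quadratic form with $D_\theta(\omega)\geq cv(\theta)$.
\end{itemize}
Assume in addition that $h$ is analytic near every totally focusing segment. Then we can also arrange that one of the following holds on $\{v>0\}$.
\begin{itemize}
\item[(T)] For some $K\geq m$, we have $|\pa_\omega^{K+1}v|\leq C\sum_{j=0}^K|\pa_\omega^jv|$ for all $\omega\in\sph^{m-1}$.
\item[(N)] The largest eigenvalue of $D_\theta$ is at least $c$.
\end{itemize}
\end{lem}

\begin{proof}
Differentiating $\Psi(b(\theta),\theta)=0$ twice gives, at $s=b$,
\begin{align}\label{eq:b2}
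(\pa_sS)\,\pa_\omega^2b=-\pa_\omega^2S-\left(2\pa_s\pa_\omega S+(\pa_s^2S)\pa_\omega b\right)\pa_\omega b.
\end{align}

Let $s_0=0$, and use the same coordinates for $y$ and $z$. Then $S=z\cdot\xi+s\widetilde S$ with $\widetilde S|_{s=0}=|\xi|_{h(z)}$, so that $\pa_\omega^2\widetilde S\geq c$. By \eqref{eq:b2}, the inequality in (C) holds with $D_\theta(\omega)=v\,\pa_\omega^2\widetilde S/\pa_sS$. The set $\{v>0\}=\{\Psi(0,\cdot)>0\}$ is convex, as $\Psi(0,\cdot)$ is affine. Moreover, \eqref{eq:b2} has the form $\pa_\omega^2v=f_0v+f_1\pa_\omega v$ with smooth $f_0,f_1$. Differentiating this identity gives (T).

Let $s_0>0$, and use the coordinates of Lemma \ref{lem:convex} with $R=\pi$. The inequality in (C) holds with $D_\theta(\omega)=-\pa_\omega^2S/\pa_sS$. If $s_0<\pi$, then $v\geq c$ on $\Omega$, and both the convexity of $\{v>0\}$ and (T) are trivial. If $s_0=\pi$, then $\{v>0\}=\{\Psi(\pi,\cdot)<0\}$, and $\Psi(\pi,\cdot)$ is convex by Lemma \ref{lem:convex}.

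It remains to check (T) or (N) for $s_0=\pi$. If the segment is not totally focusing, then $\pa_\theta^2S\neq0$ at the base point, and (N) holds nearby. Otherwise $h$ is analytic near the segment, and the functions $\pa_\omega^jv$ are analytic in $(\theta,y,z,\omega)$. The ring of analytic germs at $(0,y_0,z_0,\omega_0)$ is Noetherian. Hence, for some $K$, we have $\pa_\omega^{K+1}v=\sum_{j\leq K}f_j\pa_\omega^jv$ near this point, with analytic $f_j$. Applying $\pa_\omega$ gives such an identity for every larger $K$ on the same neighborhood. Now (T) follows from the compactness of $\sph^{m-1}$.
\end{proof}

\subsection{Extraction of the principal terms}

The next proposition needs no assumption on $\Rc$.

\begin{prop}\label{prop:extract}
The integral \eqref{eq:I} satisfies
\begin{align*}
I(x)=x^m\int_\Omega e^{-ix\cos b(\theta)}W(x,v(\theta),\theta)\,d\theta+O(x^{\frac m2}).
\end{align*}
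The amplitude $W$ vanishes for $v\leq x^{-1/2}$ and for $\theta$ near $\pa\Omega$, and
\begin{align}\label{eq:W}
|\pa_v^j\pa_\theta^\alpha W|\leq C_{j\alpha}v^{m-j}.
\end{align}
If $m=1$, we can take $W=W_0(v,\theta)\eta(x^{1/2}\sin v)\sin v$, with $W_0$ smooth and independent of $x$.
\end{prop}

\begin{proof}
We have $d\xi=\tau^md\tau\,d\theta$. After replacing $\tau$ by $\tau/q$, the phase becomes $\tau(b-s)-x\cos s$, and the amplitude on $\tau\geq0$ becomes
\begin{align*}
\sum_{k=0}^ma_k(s,\theta)\tau^k+r(s,\theta,\tau),\qquad|\pa_s^jr|\leq C_j(1+\tau)^{-1}.
\end{align*}
All terms are compactly supported in $(s,\theta)$. The term $r$ contributes $O(\log x)$: we estimate it trivially for $\tau\leq2x$ and integrate by parts in $s$ for $\tau\geq2x$.

For fixed $k$ and $\theta$, put $f(s)=e^{-ix\cos s}a_k(s,\theta)$. We must evaluate $\int_0^\infty\tau^ke^{i\tau b}\hat f(\tau)\,d\tau$. Write $f=f_++f_-+f_0$ with $f_\pm=\eta(\pm x^{1/2}\sin s)f$. We claim that, for every $M$,
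\begin{align}\label{eq:fhat}
|\hat f_0(\tau)|+|\hat f_+(-|\tau|)|+|\hat f_-(|\tau|)|\lesssim x^{-\frac12}(1+x^{-\frac12}|\tau|)^{-M}.
\end{align}
The function $f_0$ is supported in $|\sin s|\leq2x^{-1/2}$ and satisfies $|\pa_s^jf_0|\lesssim x^{j/2}$, which gives the first bound. In the other two integrals, the derivative of the phase has modulus $x\sigma+|\tau|$, where $\sigma=|\sin s|\geq x^{-1/2}$. Each further differentiation of this derivative, or of the amplitude, costs at most $C/\sigma$. After $M\geq2$ integrations by parts, we are left with
\begin{align*}
\int_{\sigma\geq x^{-1/2}}(x\sigma^2+|\tau|\sigma)^{-M}ds\lesssim x^{-\frac12}(1+x^{-\frac12}|\tau|)^{-M}.
\end{align*}
This proves \eqref{eq:fhat}. By Fourier inversion,
\begin{align*}
\int_0^\infty\tau^ke^{i\tau b}\hat f(\tau)\,d\tau=2\pi(-i\pa_b)^kf_+(b)+O(x^{\frac k2}).
\end{align*}
The asserted formula therefore holds with
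\begin{align*}
W=2\pi x^{-m}\sum_{k=0}^m(x\sin b-i\pa_b)^k\left[a_k(b,\theta)\eta(x^{1/2}\sin b)\right].
\end{align*}
On the support of $W$, we have $\sin b\sim v$ and $v^{-1}\leq xv$, and \eqref{eq:W} follows. If $m=1$, then $W=2\pi a_1\eta(x^{1/2}\sin b)\sin b+O(x^{-1/2})$, and the last term can be moved to the error.
\end{proof}

\subsection{Estimates for the principal terms}

\begin{prop}\label{prop:osc}
Assume {\rm(C)}, let $W$ be as in Proposition \ref{prop:extract}, and put
\begin{align*}
J(x)=x^{\frac m2}\int_\Omega e^{\pm ix\cos v(\theta)}W(x,v(\theta),\theta)\,d\theta.
\end{align*}
Then $J(x)=O(x^\e)$ for every $\e>0$. If $m=2$, then $J(x)=o(\log x)$. If $m=1$, or if {\rm(T)} or {\rm(N)} holds, then $J(x)=O(1)$.
\end{prop}

\begin{proof}
Let $v_0=v(\theta_0)$ be the maximum of $v$ on $\Omega$. We may assume $v_0\geq x^{-1/2}$, since $J=0$ otherwise. In this proof, $t$ denotes the parameter on a ray $\theta_0+t\omega$. By (C), the ray meets $\{v>0\}$ in an interval with end points $0$ and $T\leq1$. Thus
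\begin{align*}
J=x^{\frac m2}\int_{\sph^{m-1}}J_\omega\,d\omega,\qquad J_\omega=\int_0^Te^{\pm ix\cos v}\,Wt^{m-1}dt,
\end{align*}
and $W$ vanishes near $t=T$. We fix $\omega$ with $T>0$ and put $p=-\pa_tv$.

\emph{Step 1: Lower bound for $p$.} We have $p(0)\geq0$ and $p'\geq cv-C|p|$. Hence $p'>0$ at each zero of $p$, and so $p>0$ on $(0,T)$. It follows that $(e^{Ct}p)'\geq ce^{Ct}v$. In particular, $e^{Ct}p$ is increasing, and
\begin{align*}
\sup_{[0,t]}p\lesssim p(t),\qquad\int_0^tv\lesssim p(t).
\end{align*}
The first bound shows that $v_0-v\lesssim tp(t)$ on $[0,t]$. Integrating this over $[0,t]$ and using the second bound, we get
\begin{align}\label{eq:plower}
p(t)\gtrsim v_0t.
\end{align}

\emph{Step 2: Derivatives of $p$.} We claim that
\begin{align}\label{eq:bern}
\sup_{[0,t]}|p^{(j)}|\lesssim p(t)(B/t)^j\qquad(0\leq j\leq m)
\end{align}
holds with $B=1+v_0^{-\e}$ for any $\e>0$, the constant depending on $\e$. We also claim that it holds with $B=1$ under (T). On any interval of length $\ell$ contained in $[0,t]$, the sup norms satisfy the interpolation inequality
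\begin{align}\label{eq:interp}
\ell^j\|p^{(j)}\|\leq C_K\left(\|p\|+\ell^K\|p^{(K)}\|\right)\qquad(0\leq j\leq K).
\end{align}
For the first claim, take $\ell=t/B$ and $K\geq\max(m,1/\e)$. Then $\ell^K\|p^{(K)}\|\lesssim v_0t\lesssim p(t)$ by \eqref{eq:plower}, and \eqref{eq:bern} follows. Under (T), the inequality \eqref{eq:interp} gives
\begin{align*}
\ell^K\|p^{(K)}\|\lesssim\ell^K\Big(v_0+\sum_{j<K}\|p^{(j)}\|\Big)\lesssim v_0t+\ell\left(\|p\|+\ell^K\|p^{(K)}\|\right).
\end{align*}
If $\ell/t$ is a small constant, the last term can be absorbed. We again obtain $\ell^K\|p^{(K)}\|\lesssim p(t)$, which proves the second claim.

\emph{Step 3: Integration by parts.} Suppose that $p(t)\gtrsim\sigma t$ for some $\sigma>0$. Let $J_\omega[t_1]$ be the integral $J_\omega$ with the factor $\eta(t/t_1)$ inserted, and put $\mu=B/t+p/v\geq1$. By \eqref{eq:bern}, we have $|\pa_t^jv|\lesssim v\mu^j$ for $j\leq m$. The derivative of the phase is $\pm xp\sin v$, and \eqref{eq:W} and \eqref{eq:bern} yield
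\begin{align*}
\left|\pa_t^j\frac1{xp\sin v}\right|\lesssim\frac{\mu^j}{xpv},\qquad\left|\pa_t^j\left(Wt^{m-1}\eta(t/t_1)\right)\right|\lesssim v^mt^{m-1}\mu^j\qquad(j\leq m).
\end{align*}
After $m$ integrations by parts, the integrand is bounded by a constant times
\begin{align*}
v^mt^{m-1}\left(\frac{\mu}{xpv}\right)^m\lesssim t^{m-1}\left[\left(\frac B{x\sigma t^2}\right)^m+(xv)^{-m}\right].
\end{align*}
Since $v\geq x^{-1/2}$ on its support, we conclude that
\begin{align}\label{eq:outer}
|J_\omega[t_1]|\lesssim\left(\frac B{x\sigma t_1}\right)^m+x^{-\frac m2}.
\end{align}
Trivially, $|J_\omega-J_\omega[t_1]|\lesssim(v_0t_1)^m$. The choice $t_1^2=B/(x\sigma v_0)$ gives
\begin{align}\label{eq:ray}
x^{\frac m2}|J_\omega|\lesssim1+(Bv_0/\sigma)^{\frac m2}.
\end{align}
By \eqref{eq:plower}, we may take $\sigma=v_0$, so that $|J|\lesssim B^{m/2}$. This is $O(1)$ under (T). In general $B\leq1+x^{\e/2}$ with $\e$ arbitrary, which proves the first assertion.

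\emph{Step 4: The case {\rm(N)}.} Let $D=D_{\theta_0}$. By (C) and \eqref{eq:bern},
\begin{align*}
D(\omega)\leq p'(0)+Cp(0)\lesssim Bp(t)/t.
\end{align*}
So we may take $\sigma=D(\omega)/B$ in \eqref{eq:ray}. We have $\int_{\sph^{m-1}}D(\omega)^{-m/2}d\omega=C(\det D)^{-1/2}$, and $\det D\gtrsim v_0^{m-1}$ by (C) and (N). Hence $|J|\lesssim1+B^mv_0^{1/2}$, which is bounded if we take $\e=1/(2m)$.

\emph{Step 5: The case $m\leq2$.} Put $t_j=2^jx^{-1/2}/v_0$ for $j\geq0$. Then $|J_\omega-J_\omega[t_0]|\lesssim x^{-m/2}$. Since $v$ is monotone along the ray, the supremum and the total variation of $W/\sin v$ are $O(v_0^{m-1})$. This follows from \eqref{eq:W} if $m=2$, and from the special form of $W$ if $m=1$. Since $e^{Ct}p$ is increasing, the supremum and the total variation of $1/p$ on $[t_j,T)$ are $O((v_0t_j)^{-1})$. One integration by parts therefore gives
\begin{align*}
|J_\omega[t_j]-J_\omega[t_{j+1}]|\leq Cx^{-1}(v_0t_j)^{m-2}=C2^{j(m-2)}x^{-\frac m2},
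\end{align*}
with $C$ independent of $\e$. For $m=1$, the sum over $j$ converges and $J=O(1)$. For $m=2$, we sum only up to the first $j$ with $2^j\geq B$. For that $j$, the bound \eqref{eq:outer} with $\sigma=v_0$ gives $|J_\omega[t_j]|\leq C_\e x^{-1}$. Thus $|J|\leq C\e\log x+C_\e$ for every $\e>0$, that is, $J=o(\log x)$.
\end{proof}

\section{Lower bounds for large $x$}

\subsection{Localization of the kernel}

Fix a base point with $s_0>0$ and adapted coordinates. We write $S(s,\xi)=S(s,z_0,\xi)$ and let $a$ be the symbol in Proposition \ref{prop:FIO} $(ii)$.

\begin{lem}\label{lem:test}
There is a conic neighborhood $\Gamma$ of $\xi_0$ such that the following holds for every small $\e_0>0$. For $x\gg1$, $x^{-2/3}\leq\e\leq\e_0$, $y\in\re^N$ and $F\in C_c^\infty(\Gamma\cap\{|\xi|>1\})$, the integral
\begin{align*}
\mathcal T=\iint e^{i(y\cdot\xi-S(s,\xi)-x\cos s)}\beta\left(\frac{\cos s-\cos s_0}\e\right)F(\xi)a(s,\xi)\,d\xi\,ds,
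\end{align*}
taken over $s$ near $s_0$, satisfies $|\mathcal T|\lesssim\|\hat F\|_{L^1}\,(x^d\sM^*(x)+1)$.
\end{lem}

\begin{proof}
Choose $\chi$ so that $s_0$ is the only solution of $\cos s=\cos s_0$ in its support. Define $f$ by $\hat f(\sigma)=\beta((\sigma-\cos s_0)/\e)$. Then $|f(x')|\leq C_M\e(1+\e|x'|)^{-M}$ for all $M$, and
\begin{align*}
\int f(x')\widetilde K_{x+x'}\,dx'=\frac1{2\pi}\int\chi(s)\hat f(\cos s)e^{-ix\cos s}U(s)\,ds.
\end{align*}
On the left, we use \eqref{eq:halfwave} for $|x'|\leq x/2$ and the polynomial bound on $\widetilde K$ for $|x'|\geq x/2$. This shows that the kernel is $O(x^d\sM^*(x)+1)$. On the right, only $s$ near $s_0$ contributes, and $\chi=1$ there. We now set $z=z_0$, multiply by $\psi(y)$, and apply the Fourier multiplier $F(D_y)$, whose norm on $L^\infty$ is at most $C\|\hat F\|_{L^1}$. By Proposition \ref{prop:FIO} $(ii)$, the result is a constant multiple of $\mathcal T$.
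\end{proof}

Each $F$ below is obtained from a fixed function by an affine change of variables, so that $\|\hat F\|_{L^1}$ is constant.

\subsection{Conjugate points before length $\pi$}

\begin{prop}\label{prop:lower}
The lower bounds in Theorem \ref{thm:lower} hold.
\end{prop}

\begin{proof}
We use a Knapp-type example. Take a base point with $s_0=\Rc$ and multiplicity $k$, and the coordinates of Lemma \ref{lem:convex} with $R=\Rc$. With $y=0$ and $\xi=x\zeta$, the phase in $\mathcal T$ is $x\phi$, where $\phi(s,\zeta)=-\cos s-S(s,\zeta)$. By \eqref{eq:S}, $\phi$ has a critical point at $(s_0,\zeta_0)$, where $\zeta_0=(\sin s_0)\xi_0$. At this point, let
\begin{align*}
\mathcal W=\{w\in\ker\pa_\xi^2S\mid(\pa_s\pa_\xi S)\cdot w=0\}.
\end{align*}
Since $(\pa_s\pa_\xi S)\cdot\zeta_0=\pa_sS\neq0$, we have $\dim\mathcal W=k$. For $w\in\mathcal W$, the vector $(0,w)$ lies in the kernel of the Hessian of $\phi$. Moreover, by Lemma \ref{lem:convex}, the function $\zeta\mapsto\pa_\xi^2S(s_0,\zeta)(w,w)$ has a local maximum at $\zeta_0$. Hence $\pa_\xi^3S(s_0,\zeta_0)(w,w,w)=0$. Writing $\zeta-\zeta_0=w+w^\perp\in\mathcal W\oplus\mathcal W^\perp$, we obtain from Taylor's formula
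\begin{align*}
\phi(s,\zeta)-\phi(s_0,\zeta_0)=O\left(|w|^4+|w^\perp|^2+|s-s_0|^2\right).
\end{align*}
Take $\e=\lambda x^{-1/2}$ and $F=\beta(x^{1/4}|w|/\lambda)\beta(x^{1/2}|w^\perp|/\lambda)$, with a small constant $\lambda>0$. On the support of the integrand, $x\phi$ varies by $O(\lambda^2)$ and $a$ is close to a nonzero constant. Therefore
\begin{align*}
|\mathcal T|\gtrsim x^{-\frac12}\cdot x^N\cdot x^{-\frac k4-\frac{N-k}2}=x^{d+\frac k4},
\end{align*}
and Lemma \ref{lem:test} gives $\sM^*(x)\gtrsim x^{k/4}$.

Now let $Y=\rho\sph^{n-1}$ and $s_0=\rho\pi$. Normal coordinates at the antipode of $z_0$ are adapted, with $S=(s-s_0)|\xi|$. Take $y=0$, $\e=\e_0$ and $F=\beta(|\zeta-\zeta_0|/\lambda)$. In polar coordinates $\zeta=\tau\omega$, the phase $\phi=-\cos s-(s-s_0)\tau$ does not depend on $\omega$. Its only critical point in $(s,\tau)$ is $(s_0,\sin s_0)$, and it is nondegenerate. The stationary phase formula gives $|\mathcal T|\sim x^{N-1}=x^{2d}$ if $\lambda$ is small. Hence $\sM^*(x)\gtrsim x^d$.
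\end{proof}

\subsection{A family of metrics}

In the rest of this section, $m\geq2$ and $Y=\sph^m\times(\re/2\pi\mathbb Z)$. We write its points as $(u,\varphi)$, with $u=(u_0,u')\in\sph^m\subset\re\times\re^m$.

Fix a smooth convex function $E$ on $\re$ with $E(u_0)=\frac12$ for $u_0\leq\frac14$ and $E(u_0)=u_0$ for $u_0\geq\frac34$. Fix also $0\leq\kappa\in C_c^\infty((\frac\pi3,\frac{2\pi}3))$ with $\int\kappa=1$. Let $P$ be a smooth convex function on the ball $\{|\theta|\leq10\}\subset\re^m$ with $P(0)=0$ and $\nabla P(0)=0$, and write $\|P\|$ for its $C^4$ norm. We define
\begin{align*}
h_P=g_{\sph^m}+f_P^2\,d\varphi^2,\qquad f_P=E(u_0)+\kappa(\varphi)\eta(8u_0)\,u_0P\left(\frac{u'}{u_0\sin\varphi}\right).
\end{align*}

For $P=0$, the map $(u,\varphi)\mapsto(u_0\cos\varphi,u_0\sin\varphi,u')$ identifies $\{u_0\geq\frac34\}$ isometrically with a part of the unit sphere $\sph^N$. Let $z_0$ and $y_0$ be the points with $u=(1,0)$ and $\varphi=0,\pi$, respectively. The $h_0$-geodesics from $z_0$ close to the axis $\{u'=0\}$ are
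\begin{align}\label{eq:round}
u_0\cos\varphi=\cos s,\qquad u_0\sin\varphi=\omega_N\sin s,\qquad u'=\omega'\sin s,
\end{align}
where $\omega=(\omega',\omega_N)$ is a unit vector near $(0,1)$. We use the normal coordinates at $y_0$ in which these geodesics read $y=(s-\pi)\omega$. Note that $h_P=h_0$ near $y_0$. The axis is a geodesic for every $h_P$, and its segment from $z_0$ to $y_0$ defines our base point, with $s_0=\pi$.

\begin{lem}\label{lem:metric}
If $\|P\|$ is small, then $h_P$ has sectional curvature at most $1$, and the above coordinates are adapted. For $|s-\pi|$ and $|\xi'|/\xi_N$ smaller than a fixed constant, the corresponding function $S=S_P$ satisfies
\begin{align}\label{eq:SP}
S_P(s,\xi)=(s-\pi)|\xi|-\xi_NP(\xi'/\xi_N)+O(\|P\|^2|\xi|).
\end{align}
Moreover, $S_P(s,\xi)=S_{\widetilde P}(s,\xi)$ if $\widetilde P$ is another such function that agrees with $P$ near the closed ball of radius $C\|P\|$ about $\xi'/\xi_N$.
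\end{lem}

\begin{proof}
Write $f=f_P$. The slices $\{\varphi=\mathrm{const}\}$ are totally geodesic. Every tangent plane is spanned by $Z$ and $(\cos\alpha)Z'+(\sin\alpha)f^{-1}\pa_\varphi$, for some $\alpha$ and some orthonormal $Z,Z'$ tangent to the slice. By the structure equations, its curvature is
\begin{align*}
\cos^2\alpha-\sin^2\alpha\,\frac{\nabla^2f(Z,Z)}f,
\end{align*}
where $\nabla^2$ is the Hessian on $\sph^m$. So it suffices to show that $\nabla^2f+fg_{\sph^m}\geq0$. The term $E(u_0)$ contributes $E''du_0^2+(E-u_0E')g_{\sph^m}$. This is nonnegative, and it equals $\frac12g_{\sph^m}$ for $u_0\leq\frac14$. In that region it dominates the contribution of $P$, which is $O(\|P\|)$. For $u_0>\frac14$, the second term of $f$ is the restriction to $\sph^m$ of a convex function that is homogeneous of degree one in $u$. Its contribution is therefore nonnegative as well.

For $P=0$, the coordinates are adapted and $S_0=(s-\pi)|\xi|$. For $0\leq\lambda\leq1$, the geodesic flow of $h_{\lambda P}$ up to time $2\pi$ is $O(\|P\|)$-close in $C^2$ to that of $h_0$. By the inverse function theorem, the coordinates remain adapted on a fixed neighborhood. Thus there is a unique unit speed $h_{\lambda P}$-geodesic $\gamma_\lambda:[0,s]\to Y$ from $z_0$, near the axis, whose final covector is a positive multiple of $\xi$. It depends smoothly on $\lambda$ and is $O(\|P\|)$-close to $\gamma_0$ in $C^1$. By definition, $S_{\lambda P}(s,\xi)=\xi\cdot\gamma_\lambda(s)$.

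We differentiate the identity $\int_0^sh_{\lambda P}(\dot\gamma_\lambda,\dot\gamma_\lambda)=s$ in $\lambda$. The first variation formula gives
\begin{align*}
\pa_\lambda S_{\lambda P}=-\frac12|\xi|_{h_0(\gamma_\lambda(s))}\int_0^s(\pa_\lambda h_{\lambda P})(\dot\gamma_\lambda,\dot\gamma_\lambda).
\end{align*}
The tensor $\pa_\lambda h_{\lambda P}$ is $O(\|P\|)$ in $C^1$. Up to an error $O(\|P\|^2|\xi|)$, we may therefore evaluate the right-hand side at $\lambda=0$. The curve $\gamma_0$ is \eqref{eq:round} with $\omega=\xi/|\xi|$. Along it, $u'/(u_0\sin\varphi)=\xi'/\xi_N$ and $u_0^2\dot\varphi=\omega_N$. We obtain
\begin{align*}
-|\xi|\int_0^su_0^2\kappa(\varphi)P(\xi'/\xi_N)\dot\varphi^2=-\xi_NP(\xi'/\xi_N),
\end{align*}
and integration in $\lambda$ proves \eqref{eq:SP}.

Finally, on the part of $\gamma_1$ where $\varphi\in\operatorname{supp}\kappa$, we have $u'/(u_0\sin\varphi)=\xi'/\xi_N+O(\|P\|)$. So $\gamma_1$ is also a geodesic for $h_{\widetilde P}$, and the last assertion follows from uniqueness.
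\end{proof}

\subsection{Construction of the counterexample}

Let $\Phi$ and $Z(R)$ be the convex function and the model integral of Lemma \ref{lem:model}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
For a sequence $(x_j)_{j\geq100}$ to be chosen, put
\begin{align*}
\ell_j=x_j^{1/j},\qquad R_j=\ell_j^{1/(m+2)},\qquad P_j(\theta)=x_j^{-\frac12}\ell_j^{-1}\Phi(\ell_j\theta).
\end{align*}
We take $x_{100}$ large, and then choose each later $x_j$ so large that
\begin{align}\label{eq:choice}
x_j\geq x_{j-1}^4,\qquad\frac{R_j}{\ell_j}\leq\frac1{j\ell_{j-1}},\qquad|Z(R_j)|\geq j\varpi(2x_j).
\end{align}
The last condition can be met by Lemma \ref{lem:model} and the hypothesis on $\varpi$, because $R_j$ is a fixed positive power of $x_j$ once $j$ is fixed.

Each $P_j$ is convex and vanishes for $|\theta|\leq1/\ell_j$. On the ball of radius $10$, we have $\|P_j\|_{C^k}\leq C_kx_j^{-1/2+(2k+1)/j}$. Hence $P=\sum_jP_j$ is smooth and convex, and the tails $P^{(j)}=\sum_{i\geq j}P_i$ satisfy $\|P^{(j)}\|\lesssim x_j^{-2/5}$. We take $h=h_P$. Its curvature is at most $1$ by Lemma \ref{lem:metric}, and so $\Rc\geq\pi$ by Rauch's comparison theorem.

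Let $j$ be large, and drop the index from $x_j,\ell_j,R_j$. We apply Lemma \ref{lem:test} with $\e=\e_0$ and
\begin{align*}
\xi=x^{\frac12}(w,\ell+\sigma),\qquad F(\xi)=\beta(|w|/R)\beta(\sigma),\qquad y=(0,-\ell x^{-\frac12}),
\end{align*}
where $w\in\re^m$ and $\sigma\in\re$. On the support of $F$, we have $|\xi|\sim\ell x^{1/2}\leq x^{0.51}$ and $|\xi'|/\xi_N\leq2R/\ell$. By \eqref{eq:choice}, all $P_i$ with $i<j$ vanish on a ball about $\xi'/\xi_N$ whose radius is much larger than $\|P^{(j)}\|$. So Lemma \ref{lem:metric} shows that $S=S_{P^{(j)}}$ there. Both $\|P^{(j)}\|^2|\xi|$ and $\|P^{(j+1)}\||\xi|$ are $O(x^{-1/4})$. Hence \eqref{eq:SP} gives
\begin{align}\label{eq:Sj}
S(s,\xi)=(s-\pi)|\xi|-\xi_NP_j(\xi'/\xi_N)+O(x^{-\frac14}).
\end{align}

We integrate first in $s$. The function $-\cos s-S(s,\xi/x)$ differs from $-\cos s$ by $O(|\xi|/x)$, together with all its $s$-derivatives. Its only critical point is a nondegenerate maximum at $s=\pi+O(|\xi|/x)$. By the stationary phase formula, there is a constant $c\neq0$ such that
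\begin{align*}
\int e^{-i(x\cos s+S)}\beta\left(\frac{\cos s+1}{\e_0}\right)a\,ds=cx^{-\frac12}e^{i\Theta(\xi)}\left(1+O(R/\ell+x^{-\frac14})\right),
\end{align*}
where $\Theta(\xi)=\max_s(-x\cos s-S(s,\xi))$. Since $\Theta$ is a maximum, the uniform bound \eqref{eq:Sj} suffices to compute it:
\begin{align*}
\Theta(\xi)=x+\frac{|\xi|^2}{2x}+\xi_NP_j(\xi'/\xi_N)+O(x^{-\frac14}).
\end{align*}
Moreover,
\begin{align*}
y\cdot\xi+\frac{|\xi|^2}{2x}&=\frac{|w|^2+\sigma^2-\ell^2}2,\\
\xi_NP_j(\xi'/\xi_N)&=\left(1+\frac\sigma\ell\right)\Phi\left(\frac w{1+\sigma/\ell}\right)=\Phi(w)+O(R^2/\ell).
\end{align*}
All the errors are $O(R^{-m})$, because $\ell=R^{m+2}\leq x^{1/4}$. The variables $(w,\sigma)$ range over a set of measure $O(R^m)$. Consequently,
\begin{align*}
|\mathcal T|=|c|x^{\frac{N-1}2}\left|Z(R)\int e^{i\sigma^2/2}\beta(\sigma)\,d\sigma+O(1)\right|.
\end{align*}
The $\sigma$-integral has positive real part, and $(N-1)/2=d$. Lemma \ref{lem:test} and \eqref{eq:choice} now give $\sM^*(x_j)\gtrsim j\varpi(2x_j)$ for large $j$. As $\varpi$ is nondecreasing, the theorem follows.
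\end{proof}

\subsection{Proof of the remaining results}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:lower} and Corollary \ref{cor:main}]
Suppose $\Rc\geq\pi$, and apply Proposition \ref{prop:FIO} $(i)$ with the coordinates and neighborhoods of Lemma \ref{lem:phase}. By Proposition \ref{prop:extract}, each term \eqref{eq:I} equals $x^d(J(x)+O(1))$, with $J$ as in Proposition \ref{prop:osc}. That proposition gives the bounds of Theorem \ref{thm:upper} for large $x$, and Proposition \ref{prop:small} covers bounded $x$.

For an arbitrary $Y$, Proposition \ref{prop:extract} shows that $I(x)=O(x^m)$, so that $\sM(x)\lesssim x^d$ for large $x$. Together with Proposition \ref{prop:lower}, this proves Theorem \ref{thm:lower}.

Parts $(i)$ and $(ii)$ of the corollary follow from Theorems \ref{thm:upper} and \ref{thm:lower} and Proposition \ref{prop:small}. Part $(iii)$ is Theorem \ref{thm:example} with $\varpi=1$, since the cone over a manifold of curvature at most $1$ has nonpositive curvature.
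\end{proof}

\appendix

\section{Auxiliary integrals}

\subsection{An integral for the Bessel function}

The following localization of Schl\"afli's formula is classical; compare \cite[Lemma A.7]{TT}.

\begin{lem}\label{lem:bessel}
Let $\chi\in C_c^\infty((-\frac\pi2,\frac{3\pi}2))$ equal $1$ near $[0,\pi]$. For every $M$, we have, uniformly in $x\geq1$ and $\nu\geq0$,
\begin{align*}
e^{-\frac\pi2i\nu}J_\nu(x)=\frac1{2\pi}\int\chi(s)e^{-i(x\cos s+\nu s)}ds+O((x+\nu)^{-M}).
\end{align*}
\end{lem}

\begin{proof}
By Schl\"afli's formula \cite[\S6.2]{W}, the left-hand side equals $\frac1{2\pi}\int e^{-i(x\cos s+\nu s)}ds$, taken along the polygonal contour through $-\frac\pi2-i\infty$, $-\frac\pi2$, $\frac{3\pi}2$ and $\frac{3\pi}2-i\infty$. Extend $\chi$ by $0$ to the vertical parts. On the support of $1-\chi$, the number $\sin s$ is real and at most $-c<0$. So the derivative $x\sin s-\nu$ of the phase has modulus $x|\sin s|+\nu\gtrsim x+\nu$, and the higher derivatives are $O(x|\sin s|)$. On the vertical parts, the exponential has modulus at most $e^{-x\sinh|\operatorname{Im}s|}$. We integrate by parts $M$ times along the contour. The corners give no boundary terms, since the integrand is holomorphic near them.
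\end{proof}

\subsection{A model integral with a convex phase}

\begin{lem}\label{lem:model}
Let $m\geq2$. There is a convex $\Phi\in C^\infty(\re^m)$ that vanishes for $|w|\leq1$, satisfies
\begin{align*}
|\Phi(w)|\lesssim|w|^2,\qquad|\nabla\Phi(w)|\lesssim|w|,\qquad|\pa^\alpha\Phi(w)|\leq C_\alpha(1+|w|)^{|\alpha|+2},
\end{align*}
and has the following property. For large $R$, the integral
\begin{align*}
Z(R)=\int_{\re^m}e^{i(\frac12|w|^2+\Phi(w))}\beta(|w|/R)\,dw
\end{align*}
satisfies $|Z(R)|\gtrsim\log R$ if $m=2$, and $|Z(R)|\gtrsim R^{m-2}$ if $m\geq3$.
\end{lem}

\begin{proof}
The function $\Phi_0(r)=\int_0^rr'\eta(r')\,dr'$ is convex and nondecreasing. It vanishes for $r\leq1$ and equals $\frac12r^2+c_1$ for $r\geq2$. With $\varrho=|w|^2+c_1$, put
\begin{align*}
\Phi(w)=\Phi_0(|w|)+c_0\,\eta(|w|/2)\frac{\sin\varrho}{|w|^2}.
\end{align*}
The second term has Hessian $O(c_0)$, and it is supported where the Hessian of the first term is the identity. So $\Phi$ is convex if $c_0>0$ is small, and the stated bounds are clear. For $|w|\geq4$,
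\begin{align*}
e^{i(\frac12|w|^2+\Phi(w))}=e^{i\varrho}+\frac{c_0}{2|w|^2}e^{2i\varrho}-\frac{c_0}{2|w|^2}+O(|w|^{-4}).
\end{align*}
Inserting $\eta(|w|/4)$ in $Z(R)$ changes it by $O(1)$. The two oscillating terms then contribute $O(1)$, by repeated integration by parts. The third term contributes an amount of size comparable to $\int_1^Rr^{m-3}dr$. The remainder contributes $O(\int_1^Rr^{m-5}dr)$, which is of lower order.
\end{proof}

\end{document}
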